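# The Cut-Set Bound Is Asymptotically Achievable in AWGN Multi-Way Relay Networks with More Messages than Relays

Claude

*Autonomous unpublished manuscript*

## Abstract

A Gaussian network is studied in which $L$ users transmit to $N$ separate relays, and each destination must recover $K$ of the messages over rate-limited relay links. It contains the multi-way relay channel ($N=1$, $K=L-1$) and the uplink of a cloud radio access network ($K=L$). For general real gains, the capacity of such networks has been known only to within a constant gap. A rounded-decode-forward strategy is introduced, in which all relays remove their noise at once although the gains are not integers. It is shown that if $K>N$, then for almost every gain matrix the gap between the common-rate capacity and the cut-set bound vanishes polynomially in the signal-to-noise ratio (SNR), uniformly in the relay link capacities. The gap is exactly zero when the relay links are the bottleneck. The same holds for the sum capacity of the cloud uplink. For $N\ge2$, the condition $K>N$ cannot be relaxed. For one relay and user power $P\ge2$, the capacity is found for every relay power up to $(L-1)P-1/L$, and to within $O(1/P)$ for all larger relay powers.

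## 1 Introduction

Ong, Kellett and Johnson [1], [2] found the common-rate capacity of the additive white Gaussian noise (AWGN) multi-way relay channel (MWRC) with $L\geq3$ users and equal powers at all nodes. Their relay decodes sums of lattice codewords, and so forwards no noise. When the relay is stronger, their rate stays a constant below the cut-set bound.

With several relays there is a further obstacle. A relay that quantizes forwards noise, which costs a constant number of bits. A relay that decodes an integer combination of lattice codewords pays for the non-integer part of its gains, and the users cannot scale their signals to match all relays at once.

We show that both losses can be avoided when there are more messages than relays. With $N$ relays, $K$ messages wanted by each destination, and user power $P$, we obtain:

- for $K>N$ and almost all gains, the common-rate capacity to within $O(P^{-\gamma})$ for some $\gamma>0$, and the exact capacity when the relay links are the bottleneck;
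- for $N\ge2$ and $K\le N$, an open set of gains for which the gap to the cut-set bound does not vanish;
- for $N=1$, explicit finite-SNR capacity results for any number of users.

The first result follows from an inner bound that matches the whole cut-set region asymptotically, except near the single-user rate limits. To our knowledge, no vanishing gap was known for several single-antenna relays with generic gains and arbitrary link capacities.

## 2 Preliminary

A small example with bounded noise shows the idea. Three users send numbers in $[0,M]$ to two relays, which report to one destination:

- relay 1 receives $X_1+X_2+X_3+Z_1$,
- relay 2 receives $b_1X_1+b_2X_2+b_3X_3+Z_2$,

where $|Z_j|<\frac14$ and the $b_k$ are irrational.

Let user $k$ send only those integers $x$ for which $b_kx$ is within $\frac1{12}$ of an integer. By Weyl's equidistribution theorem there are about $M/6$ of them. Rounding now removes the noise at both relays. Relay 1 obtains $\sum_kX_k$, and relay 2 obtains the sum of the integers nearest to the $b_kX_k$.

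The two relay outputs take $O(M^2)$ values together. At a common rate, each user can therefore have only $O(M^{2/3})$ messages, and it can afford to discard five sixths of its inputs. With two users, each would need a number of inputs of order $M$, and the discarded inputs would matter.

For Gaussian noise we replace the integers by a linear code at each relay. The main task is to prove that the surviving inputs still fill the joint output space of the relays, with a vanishing loss of entropy.

## 3 Channel Model

Logarithms are natural, $[L]=\{1,\dots,L\}$, and bold letters denote blocks of length $n$. For $S\subseteq[L]$ we write $X_S=(X_k)_{k\in S}$ and $R(S)=\sum_{k\in S}R_k$. We write $X$ for $X_{[L]}$.

**Definition 1.** *The network has $L$ users, $N$ relays and finitely many destinations.*

- *On the uplink, relay $j$ receives*
$$Y_j=\sum_{k=1}^La_{jk}X_k+Z_j. \tag{1}$$
*The gain matrix $A=(a_{jk})$ is known to all nodes, and each user has average power at most $P$.*
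- *On the downlink, each relay broadcasts in its own band under a power constraint. The AWGN link from relay $j$ to destination $i$ has capacity $C_{ji}$.*
- *Destination $i$ wants the messages of a set $D_i$ of $K$ users, and knows the other messages.*

*All noises are independent, white and standard Gaussian.*

Unequal user powers can be absorbed in $A$. Two demand patterns are of main interest. In *full exchange*, the destinations are the users, $D_i=[L]\setminus\{i\}$ and $K=L-1$. In the *cloud uplink*, there is one destination and $K=L$. The model of [1] is full exchange with $N=1$, unit gains and $C_{1i}=\frac12\log(1+P_0)$.

**Definition 2.** *The messages are independent and uniform, with rates $R_1,\dots,R_L$. As in [1], a user's input depends only on its message, and a relay's input depends only on its past uplink outputs. A rate tuple is achievable if the probability that some destination errs can be made arbitrarily small. The common-rate capacity $C_{\rm CR}$ is the supremum of the $R$ for which $(R,\dots,R)$ is achievable.*

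Let $A_{J,S}$ be the submatrix of $A$ with rows $J\subseteq[N]$ and columns $S\subseteq[L]$. Define
$$f(S,J)=\tfrac12\log\det\big(I+PA_{J,S}A_{J,S}^T\big),\qquad f(S,\emptyset)=0,\qquad C_i(J)=\sum_{j\in J}C_{ji}.$$

## 4 Existing Results

### 4.1 Capacity Upper Bound

**Proposition 1** (cut-set bound; see [3], [10]). *Every achievable rate tuple satisfies*
$$R(S)\le f(S,J)+C_i(J^c)\qquad\text{for all } i,\ \emptyset\ne S\subseteq D_i,\ J\subseteq[N]. \tag{2}$$

Let $R_{\rm UB}$ be the largest common rate allowed by (2). The cuts with $S=D_i$ give $R_{\rm UB}\le\min\{R_{\rm DL},R_{\rm UL}\}$, where
$$R_{\rm DL}=\frac1K\min_iC_i([N]),\qquad R_{\rm UL}=\frac1K\min_{i,\ J\neq\emptyset}\big[f(D_i,J)+C_i(J^c)\big]. \tag{3}$$

### 4.2 Compress-Forward

**Proposition 2** ([9], [10]). *For any $\nu>0$, compress-forward achieves the rate tuples that satisfy, for every cut in (2),*
$$R(S)<\tfrac12\log\det\Big(I+\tfrac{P}{1+\nu}A_{J,S}A_{J,S}^T\Big)+C_i(J^c)-\tfrac{|J^c|}2\log\Big(1+\tfrac1\nu\Big).$$

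Suppose that $K\geq N$ and the cuts $J=\emptyset$ and $J=[N]$ are both tight. At high SNR this bound then loses at least $\frac N2\log2$ in total rate, whatever $\nu$ is. For the cloud uplink, compress-forward is optimal among relays that do not know the codebooks [11].

### 4.3 Functional-Decode-Forward

**Proposition 3** ([1, Theorem 1]). *In the model of [1], functional-decode-forward achieves every common rate below*
$$\frac1{2(L-1)}\log\min\Big\{\frac{1+LP}2,\ 1+P_0\Big\}.$$

This meets the cut-set bound for $P_0\le(LP-1)/2$. For $L\ge3$ and $P_0=(L-1)P$, it stays a constant below the bound at high SNR, as does compress-forward [2], [3].

Lattice codes are asymptotically optimal for two users and one relay [4], [5], and for certain half-duplex networks with two multi-antenna users [12]. For a receiver that hears many users, the rates in [6] involve the largest power in a cut, whereas (2) involves the total power. With several relays, compute-and-forward [7] suffers from the non-integer part of the gains. Niesen and Whiting [8] recovered the full degrees of freedom for almost all gains, which determines rates to within $o(\log P)$.

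## 5 Rounded-Decode-Forward Coding Strategy

Several ingredients below are known. Rounding each received term separately is as in the discrete superposition model [13]. Adding linear hashes is due to Körner and Marton [14], and was applied to compute-and-forward with general input distributions in [15]. Turning a hash of the input into shared randomness follows [16]. The outer code is a case of noisy network coding [9], and computation codes were concatenated with outer adder-channel codes in [17]. Lemma 5 is a flatness estimate in the spirit of [18]. What is new is to impose the parity checks of all the relays on each user, and to show that this costs a vanishing rate when $K>N$.

The symbols $O(n)$ and $o(n)$ refer to $n\to\infty$ with all else fixed. Other implied constants depend only on $A$, and never on $P$, $\epsilon$ or the $C_{ji}$.

### 5.1 Uplink

**Lemma 1.** *Let $(\mathbf T,\mathbf W)$ consist of $n$ i.i.d. copies of $(T,W)$, where $T$ takes values in $\mathbb Z/p\mathbb Z$ with $p$ prime, or in $\mathbb Z$ with finite variance. Let $r>H(T|W)$. There are homomorphisms $\phi$, into groups with at most $e^{nr}$ elements, such that $\mathbf T$ can be recovered from $(\phi(\mathbf T),\mathbf W)$ with error probability tending to zero. In the integer case, the estimate has norm $O(\sqrt n)$.*

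*Proof.* Fix $r_0$ with $H(T|W)<r_0<r$. List the sequences $\mathbf t$ with $\Pr(\mathbf t|\mathbf W)\ge e^{-nr_0}$. In the integer case, keep only those with $\|\mathbf t\|^2\le n(ET^2+1)$. The list has at most $e^{nr_0}$ members, and contains $\mathbf T$ with probability tending to one.

Take $p'=p$ in the first case, and a prime $p'\in(n,2n]$ in the second. For large $n$, list members are distinct modulo $p'$. Let $\phi$ be a uniformly random matrix over $\mathbb F_{p'}$ with $\lfloor nr/\log p'\rfloor$ rows. Each wrong member collides with $\mathbf T$ with probability at most $p'e^{-nr}$, so the union bound applies. The decoder outputs the unique matching member, or zero if there is no unique match. ∎

Fix a large prime $p$ and put $\epsilon=p^{-1/2}$. Let $X_k\sim\mathcal N(0,P)$ and $E_{jk}\sim\mathcal N(0,\epsilon^2)$ all be independent, and define
$$B_{jk}=a_{jk}X_k+E_{jk},\qquad U_{jk}=\Big\lfloor\frac{B_{jk}}\epsilon+\frac12\Big\rfloor,\qquad T_j=\sum_{k=1}^LU_{jk}. \tag{4}$$
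Thus $\epsilon U_{jk}$ is a rounded version of what user $k$ contributes at relay $j$. The relay will decode the integer $T_j$.

Each difference $\epsilon U_{jk}-a_{jk}X_k$ has root mean square at most $3\epsilon/2$ and is independent of $Z_j$. Hence
$$E(\epsilon T_j-Y_j)^2\le1+\tfrac94L^2\epsilon^2. \tag{5}$$
Adding an independent uniform variable on $[-\frac12,\frac12]$ to $T_j$ and using the Gaussian maximum-entropy bound gives
$$H(T_j\bmod p\mid Y_j)\le H(T_j|Y_j)\le\tfrac12\log\frac{2\pi e}{\epsilon^2}+O(\epsilon^2). \tag{6}$$

Given $Y_j$ and $T_j\bmod p$, the value of $T_j$ is determined by the integer $D$ nearest to $x=(T_j-Y_j/\epsilon)/p=\epsilon(\epsilon T_j-Y_j)$. Since $|D|\le4x^2$, (5) gives $E|D|=O(\epsilon^2)$. Comparing with the distribution proportional to $\epsilon^{|z|}$ on $\mathbb Z$, we get
$$H(T_j\mid Y_j,T_j\bmod p)\le H(D)\le E|D|\log\frac1\epsilon+\log\frac{1+\epsilon}{1-\epsilon}=O(\epsilon). \tag{7}$$

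Choose a constant $c_1$ such that
$$r=\tfrac12\log\frac{2\pi e}{\epsilon^2}+c_1\epsilon\qquad\text{and}\qquad r'=c_1\epsilon \tag{8}$$
exceed the bounds in (6) and (7), respectively. Take $n$ i.i.d. copies of (4). By Lemma 1 there are homomorphisms $\phi_j$ and $\psi_j$, of rates $r$ and $r'$, with the following property. From $\mathbf Y_j$ and $\phi_j(\mathbf T_j\bmod p)$ one can recover $\mathbf T_j\bmod p$, and with $\psi_j(\mathbf T_j)$ one can then recover $\mathbf T_j$.

Define the *syndrome* of user $k$ as
$$F_k=\big(\phi_j(\mathbf U_{jk}\bmod p),\ \psi_j(\mathbf U_{jk})\big)_{j\in[N]},$$
and let $F=(F_1,\dots,F_L)$. Summing syndromes over the users gives the two hashes of $\mathbf T_j$. So relay $j$ can form an estimate $\hat{\mathbf T}_j$ from $(\mathbf Y_j,F)$ with $\Pr(\hat{\mathbf T}_j\ne\mathbf T_j)\to0$.

The syndromes are never transmitted. They are drawn in advance as part of the code, and user $k$ draws its codewords from the law of $\mathbf X_k$ given $F_k$. This corresponds to discarding inputs in Section 2.

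### 5.2 Downlink

Call a sequence of lattices in $\mathbb R^n$ *regular* if their covering radii are $O(\sqrt n)$ and their cell volumes are at least $e^{-O(n)}$. The sequence $\mathbb Z^n$ is regular.

**Lemma 2.** *Let $\mathbf T$ take values in a regular lattice, with $E\|\mathbf T\|^2=O(n)$. Then $H(\mathbf T)=O(n)$. If $\rho=\Pr(\mathbf T\ne\mathbf T')\to0$, then $H(\mathbf T|\mathbf T')=o(n)$.*

*Proof.* Add a uniform point of the Voronoi cell and apply the maximum-entropy bound. This gives the first claim. Conditioned on $\mathbf T\neq\mathbf T'$, the second moment is $O(n)/\rho$. The same bound then gives $H(\mathbf T|\mathbf T')\le\log2+\rho\,(1+\log\frac1\rho)\,O(n)$. ∎

**Lemma 3.** *For each $n$, let $(\mathbf X_k,F_k)$, $k\in[L]$, be independent pairs with $E\|\mathbf X_k\|^2\le nP$. Let $(\mathbf X,F,\mathbf T_1,\dots,\mathbf T_N)$ be independent of the channel noise, and let $\hat{\mathbf T}_j$ be a function of $(\mathbf Y_j,F)$. Suppose that $\mathbf T_j$ and $\hat{\mathbf T}_j$ lie in regular lattices, have second moments $O(n)$, and agree with probability tending to one. Then a rate tuple is achievable if, for every cut in (2),*
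$$R(S)<\liminf_{n\to\infty}\frac1nH(\mathbf T_J|\mathbf X_{S^c},F)+C_i(J^c). \tag{9}$$

*Proof.* Put $\delta_j=H(\hat{\mathbf T}_j|\mathbf X,F)$. Given $(\mathbf X,F)$, the vector $\mathbf T_j$ is independent of $\mathbf Y_j$, so $H(\mathbf T_j|\mathbf X,F)\le H(\mathbf T_j|\hat{\mathbf T}_j)$. By Lemma 2,
$$\delta_j\le H(\hat{\mathbf T}_j|\mathbf T_j)+H(\mathbf T_j|\hat{\mathbf T}_j)=o(n).$$
Similarly,
$$I_{S,J}:=I(\mathbf X_S;\hat{\mathbf T}_J|\mathbf X_{S^c},F)\ge H(\mathbf T_J|\mathbf X_{S^c},F)-o(n).$$
We can therefore fix $n$ such that, for every cut,
$$nR(S)<I_{S,J}+\sum_{j\notin J}(nC_{ji}-\delta_j). \tag{10}$$

We now code over $\ell$ blocks of length $n$. Draw $F$ independently for each block and reveal it to all nodes. Given these values, user $k$ draws $e^{\ell nR_k}$ independent codewords, each with independent blocks following the law of $\mathbf X_k$ given $F_k$. Relay $j$ assigns an independent Gaussian codeword of length $\ell n$ to every possible sequence $t_j$ of $\ell$ estimates. It sends the codeword of its actual sequence during the next $\ell$ blocks.

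Fix $\eta>0$. All probabilities below are conditioned on the syndromes. Destination $i$ looks for a unique message tuple $w$, consistent with the messages it knows, for which there are sequences $t_1,\dots,t_N$ such that:

(a) $\Pr(t_j|x(w))\ge e^{-\ell(\delta_j+\eta)}$ for each $j$;

(b) $\Pr(t_J|x(w))\ge e^{\ell(I_{S,J}-\eta)}\Pr(t_J|x_{S^c}(w))$ for all $S$ and $J$;

(c) for each $j$, the information density between the codeword of $t_j$ and the signal received from relay $j$ is at least $\ell(nC_{ji}-\eta)$.

By the law of large numbers, the true messages and sequences pass with probability tending to one.

Consider a tuple $w$ that is wrong exactly on $S$, and let $J$ be the set of $j$ for which $t_j$ is the true sequence. The likelihood ratio in (b) has mean one over the codewords $x_S(w)$. So (b) holds with probability at most $e^{-\ell(I_{S,J}-\eta)}$. For each $j\notin J$, at most $e^{\ell(\delta_j+\eta)}$ sequences satisfy (a). Each wrong one passes (c) with probability at most $e^{-\ell(nC_{ji}-\eta)}$, independently across $j$. By (10) and the union bound, the error probability tends to zero with $\ell$ when $\eta$ is small.

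Codewords whose power exceeds the limit by more than $\eta$ have vanishing probability and can be replaced by zero. An $O(\eta)$ fraction of idle symbols then restores the power constraints. Pipelining makes the relays' delay negligible, and averaging yields a deterministic code. ∎

### 5.3 Achievability

It remains to bound the entropy in (9). Put
$$\tau=2NL+2,\qquad\gamma=\frac1{6\tau+3}=\frac1{12NL+15}.$$
Let $|S|>|J|\ge1$ and $k_0\in S$. Call an integer matrix $m=(m_{jk})_{j\in[N],k\in S}$ *admissible* if it is nonzero and $m_{jk_0}=0$ for all $j\in J$. Write $\|m\|=\max|m_{jk}|$ and
$$w(m)=\Big(\sum_{j=1}^Nm_{jk}a_{jk}\Big)_{k\in S}.$$

**Definition 3.** *The matrix $A$ is generic if all its square submatrices are nonsingular, and there is $c_0>0$ such that for all $S,J,k_0$ as above and all admissible $m$,*
$$\operatorname{dist}\big(w(m),\ \text{row space of }A_{J,S}\big)\ge c_0\|m\|^{-\tau}. \tag{11}$$

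**Lemma 4.** *Lebesgue-almost every $A$ is generic.*

*Proof.* The condition on submatrices holds almost everywhere. Fix $S,J,k_0$ and an admissible $m$, and choose an entry $m_{j_1k_1}\ne0$. Choose $S'\subseteq S$ of size $|J|+1$ that contains $k_1$ and $k_0$. Let $\Delta_m(A)$ be the determinant of $A_{J,S'}$ with the row $w(m)_{S'}$ appended.

This determinant is linear in each column of $A$ indexed by $S'$. Its monomial coefficients are thus its values when these columns are unit vectors $e_j$. One of the coefficients is a nonzero integer:

- If $j_1\notin J$, set column $k_1$ to $e_{j_1}$, and the other columns to the vectors $e_j$, $j\in J$. The determinant is $\pm m_{j_1k_1}$.
- If $j_1\in J$, then $k_1\ne k_0$. Set both of these columns to $e_{j_1}$, and the others to the vectors $e_j$, $j\in J\setminus\{j_1\}$. The determinant is $\pm(m_{j_1k_1}-m_{j_1k_0})=\pm m_{j_1k_1}$.

Apply the inequality $\int_{-b}^b|\alpha x+\beta|^{-1/2}dx\le4\sqrt b\,|\alpha|^{-1/2}$ to the variables of this monomial, one after another. It follows that the integral of $|\Delta_m|^{-1/2}$ over the cube $[-b,b]^{NL}$ is bounded independently of $m$.

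There are $O(t^{NL-1})$ matrices with $\|m\|=t$. Hence $\sum_m\|m\|^{-NL-1}|\Delta_m(A)|^{-1/2}$ is integrable over every cube, and so is finite almost everywhere. Where it is finite, $|\Delta_m(A)|\ge c(A)\|m\|^{-\tau}$ for all admissible $m$, with $c(A)>0$.

Subtracting a combination of the rows of $A_{J,S'}$ from the appended row does not change $\Delta_m$. By Hadamard's inequality, $|\Delta_m|$ is therefore at most a constant depending on $A$ times the distance in (11). ∎

For the single-letter variables (4), write $B_j^S=\sum_{k\in S}B_{jk}$ and $T_j^S=\sum_{k\in S}U_{jk}$. Let
$$\mathcal I=\big([N]\times S\big)\setminus\big(J\times\{k_0\}\big),\qquad V=\big(B_{jk}\bmod p\epsilon\big)_{(j,k)\in\mathcal I}.$$
The next lemma says that these residues reveal almost nothing about the relays' noiseless signals.

**Lemma 5.** *If $A$ is generic, $|S|>|J|\ge1$ and $\epsilon\ge P^{-\gamma}$, then $I(B_J^S;V)=O(\epsilon)$.*

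*Proof.* The vector $V$ lies on a torus of side $p\epsilon=1/\epsilon$. Its nontrivial characters are indexed by the admissible matrices $m$. Given $B_J^S$, the variables $B_{jk}$ are jointly Gaussian. So the conditional Fourier coefficient of $V$ at $m$ has modulus $\exp(-2\pi^2\epsilon^2v(m))$, where
$$v(m)=\operatorname{Var}\Big(\sum_{j,k}m_{jk}B_{jk}\ \Big|\ B_J^S\Big).$$
The mutual information is at most the average divergence of the conditional law of $V$ from the uniform law. By Jensen's inequality and Parseval's identity,
$$I(B_J^S;V)\le\log(1+\Theta)\le\Theta,\qquad\Theta=\sum_{m\text{ admissible}}e^{-4\pi^2\epsilon^2v(m)}. \tag{12}$$

A Gaussian conditional variance is a least-squares error. With $u$ ranging over the vectors in $\mathbb R^N$ that vanish outside $J$,
$$v(m)=\min_u\Big[P\,\big\|w(m)-u^TA_{[N],S}\big\|^2+\epsilon^2\sum_{j\in[N],\,k\in S}(m_{jk}-u_j)^2\Big].$$
The first term is bounded below by (11). For the second, take an entry with $|m_{jk}|=\|m\|$. If $j\notin J$, this entry contributes $\|m\|^2$ to the sum. If $j\in J$, then $k\ne k_0$, and the entries $(j,k)$ and $(j,k_0)$ contribute $(m_{jk}-u_j)^2+u_j^2\ge\|m\|^2/2$. Thus
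$$\epsilon^2v(m)\ge c_0^2P\epsilon^2\|m\|^{-2\tau}+\tfrac12\epsilon^4\|m\|^2.$$

If $\|m\|\le\epsilon^{-3}$, the first term is at least $c_0^2/\epsilon$, because $P\ge\epsilon^{-6\tau-3}$. There are at most $(3\epsilon^{-3})^{NL}$ such matrices. If $\|m\|>\epsilon^{-3}$, the second term is at least $\frac12\|m\|^{2/3}$. Both ranges contribute $O(\epsilon)$ to $\Theta$. ∎

We can now state the main inner bound.

**Theorem 1.** *Let $A$ be generic. There are constants $c,\epsilon_0>0$, depending only on $A$, with the following property. For all $P$, all downlink capacities and all $\epsilon\in[P^{-\gamma},\epsilon_0]$, a rate tuple is achievable if*
$$R_k<\tfrac12\log P-(N-1)\log\tfrac1\epsilon-c\qquad\text{for all }k, \tag{13}$$
$$R(D_i)<C_i([N])\qquad\text{for all }i, \tag{14}$$
$$R(S)<f(S,J)+C_i(J^c)-c\,\epsilon\qquad\text{for all }i,\ S\subseteq D_i,\ |S|>|J|\ge1. \tag{15}$$

**Remark 1.** Condition (14) is the cut-set constraint for $J=\emptyset$, with no loss. Condition (15) is a cut-set constraint with loss $c\epsilon$. So the cut-set region is asymptotically achievable wherever $\frac12\log P-\max_kR_k\to\infty$, however slowly.

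*Proof of Theorem 1.* By Bertrand's postulate, some prime $p$ has $p^{-1/2}\in[\epsilon,\sqrt2\,\epsilon]$. After enlarging $c$, we may assume $\epsilon=p^{-1/2}$.

We apply Lemma 3 to the construction of Section 5.1. The cuts with $J=\emptyset$ give (14). For $J\neq\emptyset$, condition further on all the variables of the users outside $S$. Since the users are independent,
$$H(\mathbf T_J|\mathbf X_{S^c},F)\ge H(\mathbf T_J^S|F_S). \tag{16}$$

*Case $|S|>|J|$.* For $(j,k)\in\mathcal I$, the residue $U_{jk}\bmod p$ is a function of $V$. So the corresponding $\phi$-hashes are functions of $\mathbf V$. The rest of $F_S$ consists of $|J|$ hashes of rate $r$ and at most $NL$ hashes of rate $r'$. Hence
$$\tfrac1nH(\mathbf T_J^S|F_S)\ge H(T_J^S|V)-|J|r-NLr'. \tag{17}$$

The vector $V$ also determines the rounding errors $B_{jk}-\epsilon U_{jk}$ for $k\ne k_0$. Given $V$ and $T_j^S$, the variable $B_j^S$ is therefore confined to an interval of length $\epsilon$. By Lemma 5,
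$$\begin{aligned}H(T_J^S|V)&\ge h(B_J^S|V)-|J|\log\epsilon\\&\ge\tfrac12\log\det\big(PA_{J,S}A_{J,S}^T\big)+\tfrac{|J|}2\log\frac{2\pi e}{\epsilon^2}-O(\epsilon).\end{aligned} \tag{18}$$
As $A_{J,S}$ has full row rank, the first term on the last line is $f(S,J)-O(1/P)$. By (8), the second term cancels $|J|r$ in (17) up to $O(\epsilon)$. So
$$\tfrac1nH(\mathbf T_J^S|F_S)\ge f(S,J)-O(\epsilon),$$
and (15) implies (9) for this cut.

*Case $|S|\le|J|$.* Choose $J'\subseteq J$ with $|J'|=|S|$. Given $T_j^S$, the variable $B_j^S$ lies in an interval of length $L\epsilon$. As $A_{J',S}$ is nonsingular,
$$H(T_{J'}^S)\ge h(B_{J'}^S)-|S|\log(L\epsilon)\ge|S|\big[\tfrac12\log P+\log\tfrac1\epsilon-O(1)\big].$$
The entropy of $F_S$ is at most $n|S|N(r+r')=n|S|\,[N\log\frac1\epsilon+O(1)]$. Therefore
$$\tfrac1nH(\mathbf T_J^S|F_S)\ge|S|\big[\tfrac12\log P-(N-1)\log\tfrac1\epsilon-O(1)\big],$$
and (13) implies (9) for this cut. ∎

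### 5.4 A Sharper Version for One Relay

With one relay, neither rounding nor genericity is needed. Let $P_k=a_{1k}^2P$ and $P(S)=\sum_{k\in S}P_k$.

**Theorem 2.** *Let $N=1$ and $P_k\ge2$ for all $k$. A rate tuple is achievable if, for all $i$ and all nonempty $S\subseteq D_i$,*
$$R(S)<\min\Big\{\tfrac12\log\Big(\frac{P(S)}{P([L])}+P(S)\Big),\ C_{1i}\Big\}. \tag{19}$$

**Remark 2.** The uplink term in (19) is within $\frac12\log(1+1/P(S))$ of the cut-set bound. For two-user exchange, this is the region of [5].

*Proof of Theorem 2.* Put $\sigma^2=P([L])/(1+P([L]))$ and fix $\eta>0$. By [19], there is a sequence of lattices $\Lambda\subset\mathbb R^n$ with the following properties:

- the covering radius is $O(\sqrt n)$;
- the cell volume $\omega$ satisfies $\log\omega=\frac n2\log(2\pi e\sigma^2)+n\eta$;
- a vector $\mathbf Z_\sigma\sim\mathcal N(0,\sigma^2I)$ lies in the Voronoi cell with probability tending to one.

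Let $Q_\Lambda$ be the nearest-point map. By Lemma 2,
$$h(\mathbf Z_\sigma\bmod\Lambda)\ge h(\mathbf Z_\sigma)-H(Q_\Lambda(\mathbf Z_\sigma))\ge\tfrac n2\log(2\pi e\sigma^2)-o(n). \tag{20}$$
Adding an independent variable cannot reduce entropy on $\mathbb R^n/\Lambda$. So the bound (20) also holds for a white Gaussian vector with any mean and any variance above $\sigma^2$.

Take independent $\mathbf X_k\sim\mathcal N(0,PI)$, and define
$$F_k=a_{1k}\mathbf X_k\bmod\Lambda,\qquad\mathbf T^S=\sum_{k\in S}Q_\Lambda(a_{1k}\mathbf X_k),\qquad\mathbf B^S=\sum_{k\in S}a_{1k}\mathbf X_k.$$
The relay estimates $\mathbf T^{[L]}$ by $Q_\Lambda(\sigma^2\mathbf Y_1-\sum_kF_k)$. The effective noise $\sigma^2\mathbf Y_1-\mathbf B^{[L]}$ is white Gaussian with variance $\sigma^2$. So Lemma 3 applies, and we must bound $H(\mathbf T^S|F_S)$.

Let $k_0$ be a user of largest power in $S$. The map $(\mathbf T^S,F_S)\mapsto(\mathbf B^S,F_{S\setminus k_0})$ is a bijection. It carries the product of counting measure and Lebesgue measure to Lebesgue measure. Hence
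$$H(\mathbf T^S|F_S)=h(\mathbf B^S)+h(F_{S\setminus k_0}|\mathbf B^S)-h(F_S). \tag{21}$$

Expand the middle term by the chain rule, and condition each $F_k$ further on the inputs of the preceding users. Then $a_{1k}\mathbf X_k$ is white Gaussian with variance $P_kP'/(P_k+P')$, where $P'\ge P_{k_0}\ge P_k$. This variance is at least $P_k/2\ge1>\sigma^2$, so (20) bounds each of the $|S|-1$ terms. Also $h(F_S)\le|S|\log\omega$. Substituting into (21),
$$H(\mathbf T^S|F_S)\ge\tfrac n2\log\frac{P(S)}{\sigma^2}-|S|n\eta-o(n).$$
Letting $\eta\to0$ gives (19). ∎

## 6 The Common-Rate Capacity

### 6.1 More Messages than Relays

**Theorem 3.** *Let $K>N$ and let $A$ be generic. There are constants $c$ and $P^*$, depending only on $A$, such that for all $P\ge P^*$ and all downlink capacities,*
$$\min\{R_{\rm DL},\ R_{\rm UL}-cP^{-\gamma}\}\le C_{\rm CR}\le\min\{R_{\rm DL},\ R_{\rm UL}\}. \tag{22}$$
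*In particular, $C_{\rm CR}=R_{\rm DL}$ whenever $R_{\rm DL}\le R_{\rm UL}-cP^{-\gamma}$. For the cloud uplink with $L>N$, the sum capacity is*
$$\min_{J\subseteq[N]}\big[f([L],J)+C_1(J^c)\big]-O(P^{-\gamma}). \tag{23}$$

**Remark 3.** The downlink capacities may depend on $P$ in any way. The theorem thus covers the case in which several cuts are tight at once, where Proposition 2 loses a constant. It also holds for noiseless relay links: in the proof of Lemma 3, replace each Gaussian relay codeword by a random index.

*Proof of Theorem 3.* The upper bound is Proposition 1. For the lower bound, apply Theorem 1 with $\epsilon=P^{-\gamma}$ and a common rate $R$ below the left side of (22). Condition (14) holds because $R<R_{\rm DL}$.

The cut $J=[N]$ gives
$$R\le\frac N{2K}\log P+O(1)\le\Big(\frac12-\frac1{2K}\Big)\log P+O(1).$$
Since $(N-1)\gamma<1/(12L)<1/(2K)$, condition (13) holds for large $P$.

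Condition (15) for $S=D_i$ follows from the definition of $R_{\rm UL}$. Now let $S\subsetneq D_i$ with $|S|>|J|\ge1$, and put $\Gamma=f(D_i,J)+C_i(J^c)$. Both $A_{J,S}$ and $A_{J,D_i}$ have rank $|J|$, so $f(S,J)+C_i(J^c)\ge\Gamma-O(1)$. On the other hand,
$$|S|R\le\Gamma-\Gamma/K\qquad\text{and}\qquad\Gamma\ge\tfrac12\log P-O(1).$$
So (15) holds for large $P$, which proves (22).

For the cloud uplink, the minimum in (23) equals $L\min\{R_{\rm DL},R_{\rm UL}\}$. It bounds the sum capacity from above by (2), and $LC_{\rm CR}$ bounds the sum capacity from below. ∎

### 6.2 One Relay

**Theorem 4.** *Consider the MWRC of [1] with $L\ge2$, user power $P\ge2$ and relay power $P_0$.*

- *If $P_0\le(L-1)P-\frac1L$, then $C_{\rm CR}=\dfrac{\log(1+P_0)}{2(L-1)}$.*
- *For every $P_0$,*
$$0\le R_{\rm UB}-C_{\rm CR}\le\frac1{2(L-1)}\log\Big(1+\frac1{(L-1)(1+LP)}\Big).$$

**Remark 4.** The downlink is the tighter cut exactly when $P_0\le(L-1)P$. The first statement covers this range except for an interval of length $1/L$. Proposition 3 covers $P_0\le(LP-1)/2$.

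*Proof of Theorem 4.* Put $x=P+1/L$. The uplink constraints in (19) read $sR<\frac12\log(sx)$ for $1\le s\le L-1$. Since $x\ge2$, we have $\log(sx)\ge s\log(1+1/s)$ for every integer $s\geq1$. So $\log(sx)/s$ is nonincreasing in $s$, and the constraint with $s=L-1$ implies the others. Hence
$$\log\min\{(L-1)x,\ 1+P_0\}\le2(L-1)C_{\rm CR}\le2(L-1)R_{\rm UB}\le\log\min\{1+(L-1)P,\ 1+P_0\}.$$
Both statements follow. ∎

### 6.3 At Most as Many Messages as Relays

We now show that the hypothesis $K>N$ in Theorem 3 cannot be weakened.

**Theorem 5.** *Let $N\ge2$ and $K\le N$, with either full exchange or the cloud uplink. There is a nonempty open set of matrices $A$, and for each of them a choice of downlink capacities as a function of $P$, such that*
$$\liminf_{P\to\infty}\,(R_{\rm UB}-C_{\rm CR})>0.$$

We use an inequality of Wu and Özgür [20]; see also [21]. We include a proof because our relay message is not discrete.

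**Lemma 6.** *Let $E\|\mathbf X\|^2<\infty$ and $\mathbf Y=\mathbf X+\mathbf Z$, with $\mathbf Z$ standard Gaussian and independent of $\mathbf X$. Let $M-\mathbf Y-\mathbf X$ be a Markov chain, and put $n\delta=I(\mathbf Y;M|\mathbf X)$. Let $\tilde{\mathbf Y}$ be $\mathbf X$ plus fresh white Gaussian noise of variance at most one. Then $I(\mathbf X;M|\tilde{\mathbf Y})\le n\sqrt{2\delta}$.*

*Proof.* Degrading $\tilde{\mathbf Y}$ can only increase the left side. So it suffices to treat $\mathbf Y'=\mathbf X+\mathbf Z'$, where $\mathbf Z'$ has variance $1+\nu$ and is independent of $(\mathbf X,M)$. We may couple $\mathbf Z'$ with $\mathbf Z$ in any way that keeps this independence.

Talagrand's inequality [22] states that a law at divergence $d$ from the standard Gaussian can be coupled with it at mean squared distance at most $2d$. Apply this to the law of $\mathbf Z$ given $(\mathbf X,M)$. We obtain a standard Gaussian $\mathbf G$, independent of $(\mathbf X,M)$, with $E\|\mathbf Z-\mathbf G\|^2\le2n\delta$.

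Put $\mathbf Z'=\mathbf G+\sqrt\nu\,\mathbf G'$, with $\mathbf G'$ a fresh standard Gaussian. Then
$$I(\mathbf X;M|\mathbf Y')\le I(\mathbf X;\mathbf Y)-I(\mathbf X;\mathbf Y')+I(\mathbf X;\mathbf Y'|\mathbf Y,M).$$
Since $h(\mathbf Y')\ge h(\mathbf Y)$, the difference of the first two terms is at most $\frac n2\log(1+\nu)$. The last term is at most
$$h(\mathbf Y'-\mathbf Y)-h(\sqrt\nu\,\mathbf G')\le\tfrac n2\log(1+2\delta/\nu).$$
The total is at most $\frac n2(\nu+2\delta/\nu)$. Taking the infimum over $\nu>0$ proves the lemma. ∎

*Proof of Theorem 5.* Let $\alpha$ be the Euclidean norm of the first column of $A$. Put $R^*=\frac12\log(1+\alpha^2P)$, and let every downlink have capacity $C=KR^*/N$.

*The cut-set bound.* We first find an open set of matrices for which $R_{\rm UB}=R^*$ at large $P$. The cut $S=\{1\}$, $J=[N]$ has value $R^*$, and the cuts with $J=\emptyset$ have value $KR^*$.

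For any other cut, put $s=|S|\le K$ and $\mu=\min\{s,|J|\}$. If all minors of $A$ are nonzero, then
$$f(S,J)=\tfrac\mu2\log P+\tfrac12\log\kappa_{S,J}+o(1),$$
where $\kappa_{S,J}$ is the sum of the squared $\mu\times\mu$ minors of $A_{J,S}$. The coefficient of $\frac12\log P$ in the cut value is $\mu+(N-|J|)K/N$. This exceeds $s$ unless $|J|=N$ or $s=K=N$.

In these two cases, $(N-|J|)C=(s-\mu)R^*$. So the cut value exceeds $sR^*$ at large $P$ if
$$\kappa_{S,J}>\alpha^{2\mu}. \tag{24}$$
Start from any matrix with nonzero minors, and multiply its first column by a small $\theta>0$. The right side of (24) is of order $\theta^{2\mu}$. If $\mu\ge2$, the left side is at least of order $\theta^2$. If $\mu=1$, then $S$ contains a user other than user 1, so the left side stays bounded away from zero. Thus (24) holds for small $\theta$, and it persists in a neighbourhood of the resulting matrix.

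*The capacity.* Take a sequence of codes of length $n$, with common rate $R$ and vanishing error probability. Fix a destination that wants message 1. Let $M_j$ be the block it receives from relay $j$, and put $n\delta_j=I(\mathbf Y_j;M_j|\mathbf X)$. The $M_j$ are independent given $\mathbf X$, and $I(\mathbf Y_j;M_j)\le nC$. By Fano's inequality,
$$nKR-o(n)\le\sum_jI(\mathbf X;M_j)=\sum_j\big[I(\mathbf Y_j;M_j)-n\delta_j\big]\le nKR^*-n\sum_j\delta_j.$$
With $g=R^*-R$, this gives $\sum_j\delta_j\le Kg+o(1)$.

Let $a=\max_j|a_{j1}|$, and let $\tilde{\mathbf Y}=a\mathbf X_1+\tilde{\mathbf Z}$ with fresh standard Gaussian noise. Write $\mathbf X_{-1}$ for the inputs of the other users. Then
$$\begin{aligned}nR-o(n)&\le I(\mathbf X_1;M_1,\dots,M_N|\mathbf X_{-1})\\&\le I(\mathbf X_1;\tilde{\mathbf Y})+\sum_jI(\mathbf X_1;M_j|\tilde{\mathbf Y},\mathbf X_{-1})\\&\le\tfrac n2\log(1+a^2P)+n\sum_j\sqrt{2\delta_j}.\end{aligned}$$
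The last step applies Lemma 6 to $a_{j1}\mathbf X_1$ for each value of $\mathbf X_{-1}$, followed by Jensen's inequality. By the Cauchy–Schwarz inequality,
$$g+\sqrt{2NKg}\ge\tfrac12\log\frac{1+\alpha^2P}{1+a^2P}.$$
As $P\to\infty$, the right side tends to $\log(\alpha/a)$. This is positive, because $N\ge2$ and all gains are nonzero. So $g$ is bounded away from zero. ∎

### 6.4 The High-SNR Capacity

Lemma 4 and Theorems 2, 3 and 5 together give the following.

**Theorem 6.** *Consider full exchange or the cloud uplink, and let $P\to\infty$.*

- *For $N=1$ and all nonzero gains, $R_{\rm UB}-C_{\rm CR}=O(1/P)$, uniformly in the downlink capacities.*
- *For $N\ge2$, the gap $R_{\rm UB}-C_{\rm CR}$ tends to zero for almost every gain matrix, uniformly in the downlink capacities, if and only if $K>N$. In that case the gap is $O(P^{-\gamma})$.*

**Remark 5.** The exponent $\gamma$ is not optimized. The threshold $P^*$ in Theorem 3 depends on the arithmetic of $A$ and may be very large. We do not determine the exact capacity at finite SNR when an uplink cut is tight. We also leave open whether the gap in Theorem 5 persists for almost every $A$.
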